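\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\w}{\widetilde}
\newcommand{\h}{\widehat}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Quasi-interpolation with non-symmetric spectra]{Quasi-interpolation with a non-symmetric convex spectrum loses a power of the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

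\begin{abstract}
Let $K\subset\R^d$ be a convex body without a centre of symmetry, and let $N$ be the number of integer points in $nK$. We consider linear operators which use at most $(1+\e)N$ values or local averages of a periodic function, at arbitrary nodes, and reproduce the trigonometric polynomials with spectrum in $nK$. We prove that every such operator has norm at least $c(\e+1/n)^{-\alpha}$ from $C$ to $L_1$, where $\alpha>0$ does not depend on the nodes. In particular, every Lagrange interpolation process with these spectra loses a power of $n$ on every H\"older class and diverges in the mean for some H\"older function. For the simplex we find an explicit exponent, which tends to $1/2$ as $d\to\infty$. We also show that the lower bound of an exponential frame for $L_2(K)$ decays like a power of the excess of its density over the Landau density.
\end{abstract}

\maketitle

\section{Introduction}

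A basic fact about trigonometric interpolation is that, in the mean, it approximates smooth functions with the best possible order while using no more samples than there are unknown coefficients. Mean convergence goes back to Marcinkiewicz~\cite{Mar}, and error estimates in terms of one-sided approximation can be found in~\cite{Hr}. Kolomoitsev and Prestin~\cite{KP} extended this theory to multivariate quasi-interpolation operators on uniform grids, including operators of Kantorovich type. They bounded the $L_p$-error by best approximations, moduli of smoothness and $K$-functionals. In all these results the frequencies fill a box.

It is natural to ask for which other frequency sets such a theory exists. The uniform grid is then no longer the obvious choice, so we allow any nodes $x_j\in\T^d$ and any functions $\vp_j\in L_1(\T^d)$, and consider
\begin{equation}\label{Q}
Qf=\sum_{j=1}^M(\w\vp*f)(x_j)\,\vp_j .
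\end{equation}
If $\w\vp$ is the Dirac delta function, then $Q$ is a general linear sampling operator. If $\w\vp$ is a normalized characteristic function, then $Q$ is of Kantorovich type. We require only that $Q$ reproduce the polynomials with spectrum in $nK$, where $K$ is a convex body. This forces $M\ge N_n$, where $N_n$ is the number of integer points in $nK$. The question is how well $Q$ can approximate when $M$ is equal or close to $N_n$.

The non-periodic version of this question concerns Riesz bases of exponentials in $L_2(K)$. Kolountzakis~\cite{K00} showed that an orthogonal basis of exponentials can exist only if $K$ is centrally symmetric. Riesz bases exist for multiple lattice tiles~\cite{GL,K15} and for polytopes which are symmetric together with all their faces~\cite{DL}. The first set without such a basis was constructed in~\cite{KNO}. Recently Wan~\cite{Wan} and Ortega-Cerd\`a~\cite{OC} proved that balls and triangles have none. Chen and Zheng~\cite{CZ} then proved that a convex body with a Riesz basis of exponentials is a symmetric polytope with symmetric facets. Frames of critical density are studied in~\cite{EV}, and consequences for polynomial sampling with $N_n+o(N_n)$ nodes are derived in~\cite{Hu}.

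These obstructions exclude two-sided $L_2$-inequalities with uniform constants. They leave open the possibility that the constants grow very slowly, for instance logarithmically. For approximation this distinction is decisive: a logarithmic factor leaves the power order of convergence unchanged, and is present in the uniform norm even for the box.

The goal of this paper is to show that for every non-symmetric convex body the loss is a power, even when the error is measured in $L_1$ and the function in the uniform norm. If $M\le(1+\e)N_n$, then (see Theorem~\ref{th1})
\begin{equation}\label{i1}
\|Q\|_{C\to L_1}\ge c\Big(\e+\frac1n\Big)^{-\alpha},
\end{equation}
where $c,\alpha>0$ do not depend on $n$, $\e$, the nodes or the functions $\vp_j$. The bound is attained on polynomials of degree $O(n)$. Hence, for any sequence of Lagrange interpolation operators $I_n$ with spectra $nK$ and any $r>0$, we have for large $n$ (see Corollary~\ref{cor1})
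\begin{equation}\label{i2}
\sup_{\|f\|_{C^r}\le1}\|f-I_nf\|_1\ge c\,n^{-r+\alpha},
\end{equation}
whereas the best approximation is $O(n^{-r})$. The power form of~\eqref{i1} is the correct one, since the norm $O(1/\e)$ can be achieved for $\e\ge1/n$. For polygons with rational vertices we get a dichotomy: with $N_n+O(n)$ nodes, the optimal norm is bounded if the polygon is symmetric and grows like a power of $n$ otherwise. We do not determine the optimal exponent, and the method gives no information on symmetric bodies such as the ball.

The proof is finite-dimensional. We measure how well one exponential is predicted, on the nodes, by the exponentials in a body touching its frequency. The logarithm of the prediction error is monotone in the size of the body, so it is almost constant over a long range of scales unless~\eqref{i1} holds. In such a range we construct more almost orthogonal vectors than there are nodes. Prediction with respect to an ordering of the lattice is a classical idea of Helson and Lowdenslager~\cite{HL}. Comparing translates of the spectrum is central to~\cite{KNO,Wan,OC,CZ}, and the Brunn--Minkowski inequality for $K-K$ is used as in~\cite{K00}.

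The paper is organized as follows. Section~2 contains notation. In Section~3 we prove the main lemma. In Subsection~4.1 we derive~\eqref{i1} and~\eqref{i2} and discuss their sharpness. Subsection~4.2 gives an explicit exponent for the simplex, and Subsection~4.3 treats exponential frames.

\section{Basic notation}

Let $\T^d=\R^d/\Z^d$, $d\ge2$, and $e_k(x)={\rm e}^{2\pi{\rm i}(k,x)}$. We write $\|\cdot\|_p$ for the norm of $L_p=L_p(\T^d)$ and $\h f(k)$ for the Fourier coefficients of $f$. For $r>0$, $C^r$ is the usual H\"older space on $\T^d$. Given a bounded set $E\subset\R^d$, we denote by $|E|$ its measure, by $\#E$ the number of points of $E\cap\Z^d$, and by $\cT(E)$ the span of $e_k$, $k\in E\cap\Z^d$. A sum over $k\in E$ is taken over integer points. The Hilbert--Schmidt norm is denoted by $\|\cdot\|_{HS}$.

Throughout, $K$ is a compact convex set containing $0$ in its interior, and $N_n=\#(nK)$ for real $n\ge1$. We call $K$ \emph{non-symmetric} if $-K$ is not a translate of $K$. The gauge
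$$
\|x\|_K=\min\{\rho\ge0:\ x\in\rho K\}
$$
is positively homogeneous and subadditive, but need not be even. Let $\kappa$ be its maximum on $[-1,1]^d$. Then
\begin{equation}\label{count}
N_n\le|K|(n+\kappa)^d,\qquad N_n=|K|n^d+O(n^{d-1}).
\end{equation}
There is a probability measure $\sigma$ on $\partial K$ such that
\begin{equation}\label{polar}
\int_{\R^d}g(x)\,{\rm d}x=d|K|\int_0^\infty\int_{\partial K}g(\rho u)\,{\rm d}\sigma(u)\,\rho^{d-1}{\rm d}\rho .
\end{equation}

We use Grothendieck's theorem in the following form (see~\cite[Section~2]{Pi}). If $\Omega$ is compact and $S:C(\Omega)\to L_1$ is a bounded linear operator, then there is a probability measure $\mu$ on $\Omega$ such that
\begin{equation}\label{gro}
\|Sf\|_1\le K_G\|S\|\,\|f\|_{L_2(\mu)},\qquad f\in C(\Omega),
\end{equation}
where $K_G$ is an absolute constant.

\section{Auxiliary results}

The following lemma contains the main part of the argument.

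\begin{lemma}\label{main}
Let $K$ be non-symmetric and $\lambda>1$. There are $c,\alpha>0$, depending only on $K$ and $\lambda$, with the following property. Let $n\ge1$, $0\le\e\le1$, and let $\cI$ be the space of trigonometric polynomials vanishing at $M\le(1+\e)N_n$ given points. Suppose that $\mu$ is a probability measure on $\T^d$ and that
\begin{equation}\label{hyp}
\max_k|\h T(k)|\le\Lambda\|T+g\|_{L_2(\mu)}
\end{equation}
for all $T\in\cT(nK)$ and $g\in\cI\cap\cT(\lambda nK)$. Then $\Lambda\ge c(\e+1/n)^{-\alpha}$.
\end{lemma}

The lack of symmetry enters only through the next geometric fact. It provides copies of $K$ such that any two fit into a translate of $(n-t)K$, while their union is larger than $nK$.

\begin{lemma}\label{geo}
Let $K$ be non-symmetric. There are $b>1$, $\gamma,\tau_0>0$, and vectors $a_i$, $a_{ij}$, $1\le i,j\le J$, such that for $0<t\le\tau_0n$ the bodies
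$$
A_i=ta_i+(n-bt)K,\qquad A_{ij}=ta_{ij}+(n-t)K
$$
satisfy $A_i\cup A_j\subset A_{ij}$ and
\begin{equation}\label{excess}
|A_1\cup\dots\cup A_J|\ge|K|n^d+\gamma tn^{d-1}.
\end{equation}
\end{lemma}

\begin{proof}
The gauge is convex and homogeneous, so it has a gradient $\nabla(u)$ at $\sigma$-almost every $u\in\partial K$, and $(\nabla(u),u)=1$. Let $F$ be compact, $a\in F$, and let $s>0$ be small. The radial function $\rho$ of $K+sa$ in the direction $u$ solves $\|\rho u-sa\|_K=1$. Thus $\rho=1+O(s)$ uniformly in $u$ and $a$. At a point of differentiability, $\rho=1+s(\nabla(u),a)+o(s)$ uniformly in $a$. By~\eqref{polar} and dominated convergence,
\begin{equation}\label{der}
|K+sF|=|K|\big(1+d\,s\,m(F)+o(s)\big),\qquad m(F)=\int_{\partial K}\max_{a\in F}(\nabla(u),a)\,{\rm d}\sigma(u).
\end{equation}

Put $K_0=\frac12(K-K)$. The Brunn--Minkowski inequality and its equality case (see~\cite[Section~7.1]{Sch}) give $|K_0|>|K|$ and
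$|K+sK_0|^{1/d}\ge|K|^{1/d}+s|K_0|^{1/d}$. Hence $m(K_0)>1$. Choose a finite set $F\subset K_0$ with $m(F)>1$, and then $b>1$ with $(b-1)m(F)>b$. Let $a_1,\dots,a_J$ be the points of $(b-1)F$. By~\eqref{der},
$$
|A_1\cup\dots\cup A_J|=|K|n^d\Big(1+d\big((b-1)m(F)-b\big)\frac tn+o\Big(\frac tn\Big)\Big),
$$
which proves~\eqref{excess}. Since $K_0-K_0=K-K$, we can write $a_i-a_j=(b-1)(p-q)$ with $p,q\in K$. Set $a_{ij}=a_i-(b-1)p$. Then $a_i,a_j\in a_{ij}+(b-1)K$, and the inclusion follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{main}]
Replace $\mu$ by its average with the Lebesgue measure and $\Lambda$ by $\sqrt2\Lambda$. Then the inner product of $L_2(\mu)$ is non-degenerate on trigonometric polynomials. All distances and projections below refer to this inner product. Multiplication by $e_k$ is unitary and maps $\cI$ onto itself. Note also that $\Lambda\ge1$.

\smallskip
\emph{Step 1. Prediction errors.} Let $\prec$ be the strict lexicographic order on $\Z^d$. For $x\in\R^d\setminus\{0\}$, let $\cP(x)$ consist of those $y\in\Z^d$ for which either $\|x+y\|_K<\|x\|_K$, or $\|x+y\|_K=\|x\|_K$ and $y\prec0$. Put
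$$
\cB(x)=\{y\in\Z^d:\ \|x+y\|_K\le\lambda\|x\|_K\},
$$
$$
W(x)=\cT(\cP(x))+\big(\cI\cap\cT(\cB(x))\big),\qquad \delta(x)=\dist(e_0,W(x)).
$$
For $s\ge1$ we have $\|sx+y\|_K\le\|x+y\|_K+(s-1)\|x\|_K$. Hence $\cP(x)\subset\cP(sx)$ and $\cB(x)\subset\cB(sx)$, so the Borel function $\delta$ is non-increasing along rays. Moreover,
\begin{equation}\label{bounds}
1/\Lambda\le\delta(x)\le1\qquad\text{if }0<\|x\|_K\le n-\kappa .
\end{equation}
Indeed, take $m\in\Z^d$ with $m-x\in[0,1)^d$. Then $m\in nK$, $m+\cP(x)\subset nK$ and $m+\cB(x)\subset\lambda nK$. For $w\in W(x)$, the function $e_m(e_0-w)$ therefore has the form $T+g$ as in~\eqref{hyp}, with $\h T(m)=1$.

It follows that
$$
H(\rho)=-\int_{\partial K}\log\delta(\rho u)\,{\rm d}\sigma(u),\qquad0<\rho\le n-\kappa,
$$
is non-decreasing and takes values in $[0,\log\Lambda]$. We will find $q>1$ and $\delta_0,\tau,C_0>0$, depending only on $K$ and $\lambda$, such that
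\begin{equation}\label{gain}
H(n-t)-H(n-qt)\ge\delta_0\qquad\text{whenever}\quad C_0(\e n+1)\le t\le\tau n .
\end{equation}
Summing~\eqref{gain} over the admissible values $t=C_0(\e n+1)q^\nu$, $\nu\ge0$, gives
$$
\log\Lambda\ge\frac{\delta_0}{\log q}\,\log\frac{\tau n}{C_0(\e n+1)} .
$$
This is also true if no value is admissible. Thus~\eqref{gain} implies the lemma with $\alpha=\delta_0/\log q$.

\smallskip
\emph{Step 2. Orthonormal systems at scale $t$.} Take the objects from Lemma~\ref{geo}. Let $R$ bound the gauges of all $\pm a_i$ and $\pm a_{ij}$, and put $\ell=b+2R$. Let $L$ be a large constant, to be fixed later, such that
\begin{equation}\label{L}
(\lambda-1)L\ge\lambda\ell+2(R+1).
\end{equation}
Put $q=\ell+L$ and $\tau=\min\{\tau_0,1/(2q)\}$, and let $\kappa\le t\le\tau n$.

Translate all the bodies $A_i$, $A_{ij}$ by the same vector $\theta\in[0,1)^d$, keeping their names. We call them \emph{test bodies}. Each is of the form $A=z+rK$ with $\|\pm z\|_K\le(R+1)t$ and $n-bt\le r\le n-t$. By~\eqref{L} and $t\le n/L$, all test bodies lie in
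$$
B=\big(\lambda(n-\ell t)-(R+1)t\big)K .
$$
Let
$$
\cI_0=\cI\cap\cT(B),\qquad\cH=\cT(B)\ominus\cI_0,
$$
so that $\dim\cH\le M$. For $k\in B$, let $\bar e_k$ be the orthogonal projection of $e_k$ onto $\cH$. For a test body $A$, let $V(A)$ be the span of $\bar e_k$, $k\in A$.

These vectors are linearly independent. Indeed, an integer translate of $A$ lies in $nK$, and~\eqref{hyp} with $g=-T$ shows that $\cI\cap\cT(nK)=\{0\}$. Order the integer points $k$ of $A=z+rK$ by the size of $\|k-z\|_K$, breaking ties by $\prec$. The predecessors of $k$ then form the set $k+\cP(k-z)$. The Gram--Schmidt process in this order gives an orthonormal basis $(v_k^A)_{k\in A}$ of $V(A)$. For two test bodies, define
$$
D(A,A')=\sum_{k\in A\cap A'}\dist(v_k^A,V(A'))^2,
$$
and let $D$ be the sum of these quantities over all ordered pairs.

\smallskip
\emph{Step 3. An estimate for $D$.} Denote by $\mathbb E$ the average over $\theta\in[0,1)^d$, and put $\Delta=H(n-t)-H(n-qt)$. We claim that
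\begin{equation}\label{ED}
\mathbb ED\le C_1\big(\Delta+\eta(L)\big)\,tn^{d-1},
\end{equation}
where $C_1$ and the function $\eta$ depend only on $K$, and $\eta(L)\to0$ as $L\to\infty$.

Let $A=z+rK$ and $A'=z'+r'K$. The vector $h=(z-z')/t$ belongs to a fixed finite set, does not depend on $\theta$, and satisfies $\|\pm h\|_K\le2R$. Take $k\in A\cap A'$ and write $x=k-z$, $\rho=\|x\|_K$. If $\rho\le n-\ell t$, then $z+\rho K\subset A'$, and so $v_k^A\in V(A')$.

Suppose now that $n-\ell t<\rho\le n-t$. Write $x=\rho u$ and $x'=(\rho-Lt)u$. Then
\begin{equation}\label{bands}
k+\cB(x')\subset B\cap\Z^d\subset k+\cB(x).
\end{equation}
For the second inclusion, note that $y\in B$ implies $\|y-z\|_K\le\lambda(n-\ell t)\le\lambda\rho$. For the first, note that $y\in k+\cB(x')$ means $\|y-z-Ltu\|_K\le\lambda(\rho-Lt)$. This gives $\|y\|_K\le\lambda n-(\lambda-1)Lt+(R+1)t$, and $y\in B$ by~\eqref{L}.

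Put $W=\cT(k+\cP(x))+\cI_0$. By~\eqref{bands},
$$
e_kW(x')\subset W\subset e_kW(x).
$$
Let $\xi$ and $\xi'$ be the components of $e_k$ orthogonal to $W$ and to $e_kW(x')$, respectively. Then
$$
v_k^A=\xi/\|\xi\|,\qquad\|\xi\|\ge\delta(x),\qquad\|\xi'\|=\delta(x'),\qquad\langle\xi',\xi\rangle=\|\xi\|^2 .
$$
Call $k$ \emph{good} if $k+\cP(x')\subset A'$. In that case the projection of $\xi'$ onto $\cH$ belongs to $V(A')$. This projection has norm at most $\delta(x')$, and its inner product with $v_k^A$ is $\|\xi\|$. Consequently, for good $k$,
\begin{equation}\label{good}
\dist(v_k^A,V(A'))^2\le1-\frac{\delta(x)^2}{\delta(x')^2}\le2\log\frac{\delta(x')}{\delta(x)} .
\end{equation}

It remains to count the points that are not good. The function
$$
\psi_s(u)=\|su+h\|_K-s
$$
is bounded in absolute value by $2R$ and decreases to a limit $\psi_\infty(u)$ as $s\to\infty$. Every $y\in k+\cP(x')$ satisfies $\|y-z-Ltu\|_K\le\rho-Lt$, and hence $\|y-z'\|_K\le\rho+t\psi_L(u)$. On the other hand, $k\in A'$ gives $r'\ge\|\rho u+th\|_K\ge\rho+t\psi_\infty(u)$. So if $k$ is not good, then
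\begin{equation}\label{bad}
r'-t\psi_L(u)<\rho\le r'-t\psi_\infty(u).
\end{equation}
For such $k$ we bound the distance by $1$.

The right-hand side of~\eqref{good} and condition~\eqref{bad} depend only on $x=k-z$. Also, $\mathbb E\sum_kg(k-z)=\int_{\R^d}g$ for every Borel function $g\ge0$. By~\eqref{polar} and the monotonicity of $H$,
$$
\mathbb ED(A,A')\le d|K|n^{d-1}\Big(2\ell t\,\Delta+t\int_{\partial K}(\psi_L-\psi_\infty)\,{\rm d}\sigma\Big).
$$
The last integral tends to zero as $L\to\infty$ by dominated convergence. This proves~\eqref{ED}.

\smallskip
\emph{Step 4. Counting dimensions.} Let $P_i$ be the orthogonal projection onto $V(A_i)$, and put
$$
S=\#\Big(\bigcup_iA_i\setminus\bigcap_iA_i\Big).
$$
Each $A_i$ lies between $\theta+(n-(b+R)t)K$ and $\theta+(n+Rt)K$. Hence $\mathbb ES\le C_2tn^{d-1}$ with $C_2=C_2(K)$.

Fix $i\ne j$. Since $A_i\cup A_j\subset A_{ij}$, we may define $\Pi_i$ and $\Pi_j$ as the projections onto the spans of the vectors $v_k^{A_{ij}}$ with $k\in A_i$ and with $k\in A_j$, respectively. The projections $P_i$ and $\Pi_i$ have the same rank, and therefore
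$$
\|P_i-\Pi_i\|_{HS}^2=2\big(\#A_i-\tr P_i\Pi_i\big)=2D(A_{ij},A_i)\le2D .
$$
The same holds for $j$. Further, $\|\Pi_i-\Pi_j\|_{HS}^2=\#(A_i\triangle A_j)\le S$. The triangle inequality yields
$$
\#A_i+\#A_j-2\tr P_iP_j=\|P_i-P_j\|_{HS}^2\ge\#(A_i\triangle A_j)-4\sqrt{2SD},
$$
that is, $\tr P_iP_j\le\#(A_i\cap A_j)+2\sqrt{2SD}$. Now write $\tr P_iP_j=\sum_{k\in A_i}\|P_jv_k^{A_i}\|^2$. The terms with $k\in A_i\cap A_j$ contribute $\#(A_i\cap A_j)-D(A_i,A_j)$, so
\begin{equation}\label{orth}
\sum_{k\in A_i\setminus A_j}\|P_jv_k^{A_i}\|^2\le2\sqrt{2SD}+D .
\end{equation}

To each integer point $k\in\bigcup_iA_i$ assign the vector $v_k^{A_i}$, where $i$ is the first index with $k\in A_i$. Let $G$ be the Gram matrix of these vectors. Its diagonal blocks are identity matrices. For $j<i$, the squared Hilbert--Schmidt norm of the block $(i,j)$ is bounded by~\eqref{orth}. The rank of $G$ is at most $M$, and each zero eigenvalue contributes $1$ to $\|G-I\|_{HS}^2$. Thus
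$$
M\ge\#\bigcup_iA_i-J^2\big(2\sqrt{2SD}+D\big).
$$
Average over $\theta$ and apply~\eqref{count}, \eqref{excess}, \eqref{ED} and the Cauchy--Schwarz inequality. After division by $tn^{d-1}$ we obtain
\begin{equation}\label{final}
\gamma\le C_3\frac{\e n+1}t+C_3\Big(\sqrt{\Delta+\eta(L)}+\Delta+\eta(L)\Big),
\end{equation}
where $C_3$ depends only on $K$, and in particular not on $L$.

Choose $\delta_0>0$ with $C_3(\sqrt{2\delta_0}+2\delta_0)\le\gamma/3$. Then fix $L$ satisfying~\eqref{L} and $\eta(L)\le\delta_0$, and put $C_0=\max\{\kappa,3C_3/\gamma\}$. For $C_0(\e n+1)\le t\le\tau n$, inequality~\eqref{final} forces $\Delta\ge\delta_0$. This is~\eqref{gain}, and the lemma is proved.
\end{proof}

\section{Main results}

\subsection{Estimates from below for arbitrary nodes}

\begin{theorem}\label{th1}
Let $K$ be non-symmetric, $\lambda>1$, and let $\w\Phi$ be infinitely differentiable and zero-free in a neighbourhood of $\lambda K$. Let $n\ge1$ and $0\le\e\le1$. Suppose that $Q$ is given by~\eqref{Q}, where $M\le(1+\e)N_n$ and $\w\vp$ is a periodic distribution with $\h{\w\vp}(k)=\w\Phi(k/n)$ for $k\in\lambda nK$, and that
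$$
QT=T\qquad\text{for all }T\in\cT(nK).
$$
Then there is $f\in\cT(\lambda nK)$ with $\|f\|_\infty=1$ such that
$$
\|Qf\|_1\ge c\Big(\e+\frac1n\Big)^{-\alpha},
$$
where $\alpha=\alpha(K,\lambda)>0$ and $c=c(K,\lambda,\w\Phi)>0$.
\end{theorem}

\begin{proof}
Let $\Lambda$ be the maximum of $\|Qf\|_1$ over $f\in\cT(\lambda nK)$ with $\|f\|_\infty=1$. Put $\lambda'=(1+\lambda)/2$. Take a smooth function $v$ which equals $1$ on $\lambda'K$ and is supported in the interior of $\lambda K$, and set
$$
Uf=\sum_k(v/\w\Phi)(k/n)\,\h f(k)e_k .
$$
By the Poisson summation formula, the norm of $U$ on $C(\T^d)$ does not exceed the $L_1(\R^d)$-norm of the Fourier transform of $v/\w\Phi$. Hence $\|QU\|_{C\to L_1}\le C\Lambda$. Let $\mu$ be the measure given by~\eqref{gro} for the operator $QU$.

If $g\in\cT(\lambda'nK)$ vanishes at the nodes, then $\w\vp*Ug=g$, and so $QUg=0$. If $T\in\cT(nK)$, then $QUT=UT$. Therefore, for $k\in nK$,
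$$
|\h T(k)|\le|\w\Phi(k/n)|\,\|UT\|_1\le C\|QU(T+g)\|_1\le C\Lambda\|T+g\|_{L_2(\mu)} .
$$
It remains to apply Lemma~\ref{main} with $\lambda'$ in place of $\lambda$.
\end{proof}

\begin{example}
For $\w\Phi\equiv1$, Theorem~\ref{th1} covers every linear sampling operator reproducing $\cT(nK)$, including Lagrange interpolation and weighted least squares. For
$$
\w\Phi(\xi)=\prod_{i=1}^d\frac{\sin\pi s\xi_i}{\pi s\xi_i},\qquad s>0,\quad s\lambda K\subset(-1,1)^d,
$$
it covers the Kantorovich-type operators based on averages over cubes of side $s/n$.
\end{example}

For sampling operators the position of the origin in $K$ is irrelevant, because every translate of $nK$ contains an integer translate of $(n-\kappa)K$.

\begin{corollary}\label{cor1}
Let $Q_n$, $n\in\N$, satisfy the conditions of Theorem~\ref{th1} with fixed $K$, $\lambda$, $\w\Phi$, with $N_n+O(n^{d-1})$ nodes, and with finite measures as kernels $\w\vp$. Then the following holds.

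a) For every $s\in\N$ and all large $n$ there is a non-constant polynomial $f_n$ with
$$
\|f_n-Q_nf_n\|_1\ge c\,n^\alpha\omega_s(f_n,1/n)_\infty,
$$
where $\omega_s$ is the modulus of smoothness of order $s$.

b) For every $r>0$ and all large $n$,
$$
\sup_{\|f\|_{C^r}\le1}\|f-Q_nf\|_1\ge c\,n^{-r+\alpha}.
$$

c) For every $r>0$ and $\alpha'<\alpha$ there is $f\in C^r$ with
$$
\limsup_{n\to\infty}n^{r-\alpha'}\|f-Q_nf\|_1=\infty .
$$
In particular, if $r<\alpha$, then $Q_nf$ is unbounded in $L_1$ for some $f\in C^r$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th1} with $\e=O(1/n)$. The resulting polynomials $f_n$ satisfy $\|f_n-Q_nf_n\|_1\ge cn^\alpha-1$ and $\omega_s(f_n,1/n)_\infty\le2^s$. By Bernstein's inequality, $\|f_n\|_{C^r}\le Cn^r$. This proves a) and b). Part c) follows from b) by the Banach--Steinhaus theorem.
\end{proof}

Thus the Jackson-type estimates of~\cite{KP} have no analogue for non-symmetric spectra at this number of nodes, for any $1\le p\le\infty$, even if a factor $n^{o(1)}$ is allowed. The next two remarks use known constructions to show in what sense Theorem~\ref{th1} is sharp.

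\begin{remark}\rm
The dependence on $\e$ is indeed a power. Let $1/n\le\e\le1$, with $n$ large. Apply the sparsification theorem of Batson, Spielman and Srivastava~\cite{BSS}, in the complex form given in~\cite{BSU}, to a fine uniform grid. It yields at most $(1+\e)N_n$ nodes and weights $w_j>0$ such that
$$
\|T\|_2^2\le\sum_jw_j|T(x_j)|^2\le C\e^{-2}\|T\|_2^2,\qquad T\in\cT(nK).
$$
Taking $T=1$ gives $\sum_jw_j\le C\e^{-2}$. Hence the weighted least squares operator has norm at most $C/\e$ from $C$ to $L_2$.
\end{remark}

\begin{remark}\rm
Let $K$ be a symmetric polytope with rational vertices and symmetric facets. By~\cite{GRS}, its translates by $q^{-1}\Z^d$ cover almost every point exactly $\nu$ times, for some $q,\nu\in\N$. We argue as in~\cite{K15}. Choose $m\in\N$ with $n+1\le qm\le n+1+q$. For almost every small $\xi$, the body $\xi+qmK$ contains $nK$ and has exactly $\nu$ integer points in each residue class modulo $m$. The points of a class form a set $y+mP$, where $P$ ranges over a finite family independent of $n$. Choose $y_1,\dots,y_\nu$ so that all the matrices $(e_p(y_j))_{p\in P,\,j\le\nu}$ are invertible.

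By the discrete Parseval identity, the $M=\nu m^d=N_n+O(n^{d-1})$ nodes $(l+y_j)/m$, $l\in\{0,\dots,m-1\}^d$, satisfy $\|T\|_2^2\le CM^{-1}\sum_x|T(x)|^2$ for $T\in\cT(nK)$, the sum being over the nodes. The least squares operators are then uniformly bounded from $C$ to $L_2$. Together with Theorem~\ref{th1}, this gives the dichotomy for rational polygons stated in the introduction.
\end{remark}

\subsection{An explicit exponent for the simplex}

Let
$$
\Sigma_n=\{k\in\Z^d:\ k_1,\dots,k_d\ge0,\ k_1+\dots+k_d\le n\}.
$$
Intersections of homothetic simplices are again simplices. This allows us to replace prediction errors by determinants and to keep track of the constants. For $0<\beta\le1/2$, put
$$
\chi_\beta(s)=\max\big\{0,\min\{1-s,\,s-1+2\beta\}\big\},\qquad\varkappa(\beta)=\int_0^1\chi_\beta(s)\frac{{\rm d}s}s .
$$

\begin{theorem}\label{th2}
Let $I_n$ be Lagrange interpolation operators onto $\cT(\Sigma_n)$ with arbitrary unisolvent nodes in $\T^d$. Then, for $1/(d+1)<\beta\le1/2$,
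\begin{equation}\label{simplex}
\liminf_{n\to\infty}\frac{\log\|I_n\|_{C\to L_1}}{\log n}\ge\frac{\beta((d+1)\beta-1)}{2d\,\varkappa(\beta)} .
\end{equation}
In particular, the left-hand side is at least $1/(16\log2)>0.09$ for $d=2$, and at least $\frac12-\frac32(d+1)^{-1/2}$ for $d\ge4$.
\end{theorem}

\begin{proof}
Apply~\eqref{gro} on the set of nodes. We get a probability measure $\mu$ on this set such that $|\h T(k)|\le\Lambda\|T\|_{L_2(\mu)}$ for $T\in\cT(\Sigma_n)$, where $\Lambda=K_G\|I_n\|_{C\to L_1}$. For a subset $A$ of an integer translate of $\Sigma_n$, define
$$
E(A)=-\log\det\big(\langle e_k,e_l\rangle_{L_2(\mu)}\big)_{k,l\in A}.
$$
This function is translation invariant. Adding a point $k$ to $A$, within such a translate, increases it by $-2\log\dist(e_k,\cT(A))$, which lies in $[0,2\log\Lambda]$. Write $E_r=E(\Sigma_r)$ and $N'=\#\Sigma_n-\#\Sigma_{n-1}$.

Let $a,m$ be integers with $2\le2a\le m\le n$. Put $S=\Sigma_{n-m}$ and $S_0=\Sigma_{n-m+a}$. For $1\le i\le d$, let $S_i$ be the translate of $S_0$ by $-a$ in the $i$-th coordinate. If $i\ne j$, then $S_i\cap S_j=S$, and $S_i\cup S_j$ lies in a translate of $\Sigma_{n-m+2a}$.

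Let $P_i$ be the projection onto $\cT(S_i)\ominus\cT(S)$ in $L_2(\mu)$, and let $\theta_l$ be the principal angles between the ranges of $P_i$ and $P_j$. The Schur complement formula gives
\begin{equation}\label{mut}
\begin{split}
\tr P_iP_j=\sum_l\cos^2\theta_l&\le-\sum_l\log(1-\cos^2\theta_l)\\
&=E(S_i\cup S_j)-E(S_i)-E(S_j)+E(S)\\
&\le E_{n-m+2a}-2E_{n-m+a}+E_{n-m}=:\Delta(m,a).
\end{split}
\end{equation}
The $d+1$ projections have rank $\nu=\#S_0-\#S$, and their ranges lie in a common space of dimension $\#\Sigma_n-\#S\le mN'$. Hence
$$
\frac{(d+1)^2\nu^2}{mN'}\le\tr\Big(\sum_iP_i\Big)^2\le(d+1)\nu+d(d+1)\Delta(m,a).
$$
For $\log n\le m\le n/\log n$ and $a=\lfloor\beta m\rfloor$, we have $\nu=(1+o(1))\beta mN'$ uniformly in $m$. Thus
\begin{equation}\label{low}
\Delta(m,a)\ge(1-o(1))\,\frac{\beta((d+1)\beta-1)}d\,mN' .
\end{equation}

On the other hand, the numbers $q_j=E_{n-j+1}-2E_{n-j}+E_{n-j-1}$, $1\le j<n$, are non-negative by~\eqref{mut} with $a=1$. Their sum is at most $E_n-E_{n-1}\le2N'\log\Lambda$. Moreover,
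$$
\Delta(m,a)=\sum_jq_j\,(a-|j-m+a|)_+\le m\sum_jq_j\,\chi_\beta(j/m).
$$
The derivative of $m^{-1}\chi_\beta(j/m)$ with respect to $m$ is $O(m^{-2})$ uniformly in $j$. Comparison with the integral therefore gives
$$
\sum_{m\ge\log n}m^{-1}\chi_\beta(j/m)\le\varkappa(\beta)+o(1).
$$
Dividing~\eqref{low} by $m^2$ and summing over $\log n\le m\le n/\log n$, we obtain
$$
2(\varkappa(\beta)+o(1))\log\Lambda\ge(1-o(1))\frac{\beta((d+1)\beta-1)}d\log n ,
$$
which is~\eqref{simplex}. For $d=2$ take $\beta=1/2$ and note that $\varkappa(1/2)=\log2$. For $d\ge4$ take $\beta=(d+1)^{-1/2}$ and use $\varkappa(\beta)\le\beta^2/(1-2\beta)$.
\end{proof}

\subsection{Exponential frames near the critical density}

Let $PW_K$ be the space of functions in $L_2(\R^d)$ with Fourier transform supported in $K$. The exponentials with frequencies in $\Gamma\subset\R^d$ form a frame for $L_2(K)$ with bounds $0<a\le b$ exactly when
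\begin{equation}\label{frame}
a\|F\|_{L_2(\R^d)}^2\le\sum_{y\in\Gamma}|F(y)|^2\le b\|F\|_{L_2(\R^d)}^2,\qquad F\in PW_K .
\end{equation}
The lower density of $\Gamma$ is
$$
D^-(\Gamma)=\liminf_{s\to\infty}\ \inf_x\ s^{-d}\operatorname{card}\big(\Gamma\cap(x+[0,s]^d)\big).
$$
By Landau's theorems~\cite{La}, a frame has $D^-(\Gamma)\ge|K|$, with equality for a Riesz basis.

\begin{theorem}\label{th3}
Let $K$ be non-symmetric. There are $C,\alpha>0$, depending only on $K$, such that~\eqref{frame} and $D^-(\Gamma)\le(1+\e)|K|$, $0<\e\le1$, imply
$$
a\le C\e^{2\alpha}.
$$
\end{theorem}

The estimate does not involve $b$. Letting $\e\to0$, we recover the fact that a non-symmetric convex body has no Riesz basis of exponentials~\cite{CZ}, and in particular the case of the triangle~\cite{Wan,OC}.

\begin{proof}
Fix a Schwartz function $\phi$ with integral $1$ and spectrum in $K$. Put $\eta=\e/2$ and $\phi_\eta(x)=\eta^d\phi(\eta x)$. There are arbitrarily large $s$ and cubes $R$ of side $s$ such that the concentric cube $R'$ of side $s+2\sqrt s$ contains $M\le(1+2\e)|K|s^d$ points of $\Gamma$. Let $\psi=\mathbf 1_R*\phi_\eta$ and $n=(1-\eta)s$. Then $|\psi|\le\|\phi\|_{L_1(\R^d)}$, and for $T\in\cT(nK)$ the function $F(x)=T(x/s)\psi(x)$ belongs to $PW_K$.

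As $s\to\infty$, the sum of $\psi(x+sl)$ over $l\in\{-1,0,1\}^d$ tends to $1$ uniformly for $x\in R$. By the Cauchy--Schwarz inequality and periodicity, for large $s$,
$$
\|F\|_{L_2(\R^d)}^2\ge c_d\,s^d\|T\|_2^2 .
$$
The upper bound in~\eqref{frame} implies that the number of points of $\Gamma$ in a unit cube is bounded. Hence the sum of $|\psi(y)|^2$ over $y\in\Gamma\setminus R'$ decays faster than any power of $s$. Since $\|T\|_\infty^2\le N_n\|T\|_2^2$, these points can be discarded, and for large $s$ we get
$$
a\,s^d\|T\|_2^2\le C(K)\sum_{y\in\Gamma\cap R'}|T(y/s)|^2,\qquad T\in\cT(nK).
$$

Let $Q$ be the least squares operator onto $\cT(nK)$ with the nodes $y/s$, $y\in\Gamma\cap R'$. It reproduces $\cT(nK)$, and the last inequality gives $\|Qf\|_2\le Ca^{-1/2}\|f\|_\infty$. Taking $f=1$ shows that $a\le C$, so we may assume that $\e$ is small. By~\eqref{count}, $M\le(1+C_d\e)N_n$ for large $s$. Theorem~\ref{th1} with $\lambda=2$ and $\w\Phi\equiv1$ now yields $a^{-1/2}\ge c(C_d\e+1/n)^{-\alpha}$. It remains to let $s\to\infty$.
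\end{proof}

\end{document}
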